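\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\disc}{\mathrm{DISC}}
\newcommand{\cd}{\mathrm{CD}}
\newcommand{\ef}{\mathrm{EF}}
\newcommand{\prop}{\mathrm{PROP}}

\title{A folding proof of the lower bound for multi-color discrepancy, with applications to fair division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-color discrepancy measures how evenly $k$ colors can be spread over $n$ overlapping sets. Caragiannis, Larsen, and Shyam proved that discrepancy $\Omega(\sqrt{n/\ln k})$ can be unavoidable. Manurangsi and Meka raised this to the optimal $\Omega(\sqrt n)$ using a spectral inequality for Hadamard matrices. We prove the bound $\sqrt n/12$, for all $n,k\ge 2$, from first principles and without probability, matrices, or orthogonality. The proof repeatedly folds a vector in half, and rests on the fact that one of the two ways of folding does not shorten it. The known lower bounds for consensus division, envy-freeness, and proportionality among groups follow from the same lemma.
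\end{abstract}

\section{Introduction}
Indivisible items can always be divided among individual agents so that any envy disappears after the removal of one item \citep{LMMS04}. This guarantee is lost when each bundle is shared by a group whose members disagree about the values of the items \citep{KSV20}. For $n$ agents in $k$ groups, the question becomes how many items must be disregarded before an allocation is envy-free, or proportional, or regarded by everybody as an even split.

\citet{MS22} tied these questions to \emph{discrepancy theory}. Suppose that each agent wants a certain set of items and simply counts them. An allocation is then a $k$-coloring of the items, and everybody regards it as even if each color takes about a $1/k$ fraction of each of the $n$ sets. The largest additive error is the discrepancy of the coloring. Discrepancy $O(\sqrt n)$ is always attainable, by the work of \citet{S85} and \citet{DS03}. The latter also gave a lower bound of $\Omega(\sqrt{n/k})$.

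The main theorem of \citet[Theorem~1]{CLS25} improves the lower bound to $\Omega(\sqrt{n/\ln k})$, for $k\ge 3+6e^{48}$ and $n\ge 1+147e^{48}\ln k$. Its proof draws the sets at random and combines a reverse Chernoff bound with a union bound over all colorings. \citet{MM26} then obtained the tight bound $\sqrt{n-1}/16$ for every $k\geq 2$. Their proof is much shorter, and it is the simplest earlier proof that we know.

\subsection{Our contribution}
We give a simpler proof of the tight bound, and hence of the theorem of \citet{CLS25}. For comparison, the argument of \citet{MM26} has four ingredients:
\begin{enumerate}
\item[(a)] a $\pm1$ matrix $H$ of order $n$ with orthogonal rows, where $n$ is a power of two;
\item[(b)] the inequality $\|Wz\|_2^2\ge \frac n4\sum_{j\ge2}z_j^2$ for the $0/1$ version $W$ of $H$, which they quote from \citet{C00} and \citet{CNN11};
\item[(c)] an averaging step over all $n$ sets, which turns this inequality into a bound for one set;
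\item[(d)] the replacement of each element by a block of $\lfloor k/2\rfloor$ copies, so that no color can receive its exact share of any block.
\end{enumerate}
We keep their idea (d) and replace (a), (b), and (c) by one observation. Cut a vector into halves $u$ and $v$. Then one of $u+v$ and $u-v$ is at least as long as the whole vector. Folding the errors of $N$ blocks in this way until a single number remains produces an error of order $\sqrt N$. It takes only $\log_2N$ binary choices, so $O(N)$ sets cover all possible outcomes.

No property of these sets has to be verified other than their number. The proof never compares two sign patterns or sums over the collection, and it quotes no result. Given a coloring, it leads directly to a badly colored set. We claim only this simplification: the order of the bound is due to \citet{MM26}, and the small gain in the constant is incidental.

\subsection{Further related work}
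The use of Hadamard matrices for two-color lower bounds goes back to \citet{OS78}. Although we never use this fact, the sign patterns produced by folding are the rows of Sylvester's Hadamard matrix. Our set system is therefore that of \citet{MM26} together with the complements of its sets, and the large signed sum that we find by folding is classically obtained from Parseval's identity.

The tools are also familiar from other settings. A fold is one branch of a step of the fast Walsh--Hadamard transform. Following only the heavy branches is the idea behind the algorithms of \citet{GL89} and \citet{KM93}; see also the linear-time decoder for first-order Reed--Muller codes of \citet{LS83}. Choosing a sign according to an inner product is the standard greedy rule for signed sums of vectors \citep[Chapter~2]{AS00}. Complementary pairs of valuations appear in the reductions of \citet{MS22}.

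For groups, the strongest lower bounds that we know are $\Omega(\sqrt{n-k})$ for envy-freeness \citep{D26} and $\Omega(\sqrt{n/k})$ for proportionality \citep{SSCK26}. Both build on \citet{MM26}.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:disc} contains the entire proof of the main theorem. Section~\ref{sec:ef-prop}, which that proof does not need, derives the two bounds for groups. Section~\ref{sec:open} has closing remarks.

\section{Preliminaries}\label{sec:prelim}
Throughout, $k\ge2$ is an integer, $[k]=\{1,\dots,k\}$, and $\|\cdot\|$ is the Euclidean length. For finite sets $T$ and $S$, the \emph{error} of $T$ on $S$ is
\[
e_T(S)=|T\cap S|-\frac{|S|}{k}.
\]
The error on a disjoint union is the sum of the errors on its parts.

\begin{definition}[multi-color discrepancy]
Let $S_1,\dots,S_n$ be subsets of a finite set $U$. The discrepancy of a coloring $\chi:U\to[k]$ is the maximum of $|e_T(S_i)|$ over all $i\in[n]$ and all color classes $T=\chi^{-1}(h)$, $h\in[k]$. We write $\disc(n,k)$ for the least $d$ such that every system of $n$ sets has a $k$-coloring of discrepancy at most $d$.
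\end{definition}

In the applications, $n$ agents have non-negative additive valuations $v_i$ over a set $M$ of items. They form $k$ non-empty groups of sizes $n_1,\dots,n_k$, and agent $i$ belongs to group $g(i)$. An allocation $(A_1,\dots,A_k)$ is a partition of $M$ in which group $h$ receives $A_h$.

\begin{definition}[fairness up to $d$ items]
In each condition below, $B$ denotes a set of at most $d$ items. An allocation is
\begin{itemize}
\item a consensus $1/k$-division up to $d$ items ($\cd d$) if, for all $i,h,\ell$, some $B$ satisfies $v_i(A_h)\ge v_i(A_\ell\setminus B)$;
\item envy-free up to $d$ items ($\ef d$) if, for all $i,h$, some $B$ satisfies $v_i(A_{g(i)})\ge v_i(A_h\setminus B)$;
\item proportional up to $d$ items ($\prop d$) if, for all $i$, some $B$ satisfies $v_i(A_{g(i)}\cup B)\ge v_i(M)/k$.
\end{itemize}
The least values of $d$ attainable in every instance are denoted by $\cd(n,k)$, $\ef(n_1,\dots,n_k)$, and $\prop(n_1,\dots,n_k)$, respectively.
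\end{definition}

Our instances are binary. We say that agent $i$ \emph{wants} the set $S$ if $v_i(A)=|A\cap S|$ for all $A\subseteq M$. Table~\ref{tab:results} lists the bounds proved below.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|l|}\hline
quantity & proved here & \citet{CLS25} & our order of growth is due to\\\hline
$\disc$, $\cd$ & $\frac1{12}\sqrt n$ & $\Omega\big(\sqrt{\frac{n}{\ln k}}\big)$ & \citet{MM26}\\
$\ef$ & $\frac1{48}\sqrt{n-k}$ & $\Omega\big(\sqrt{\frac{n}{k\ln k}}\big)$ & \citet{D26}\\
$\prop$ & $\frac1{26}\sqrt{n/k}$ & $\Omega\big(\sqrt{\frac{n}{k^3\ln k}}\big)$, $\Omega\Big(\sqrt{\frac{\min_h n_h}{\ln k}}\Big)$ & \citet{SSCK26}\\\hline
\end{tabular}
\caption{Lower bounds for $n$ sets or agents and $k$ colors or groups. Each of our bounds holds throughout the parameter range of the corresponding theorems of \citet{CLS25}.}
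\label{tab:results}
\end{table}

\section{A lower bound for multi-color discrepancy}\label{sec:disc}

\begin{theorem}\label{thm:disc}
For all integers $n,k\ge2$, there is a system of $n$ sets for which every $k$-coloring has discrepancy greater than $\sqrt n/12$.
\end{theorem}

Since $\ln k\geq 1$ for $k\geq 3$, this implies Theorem~1 of \citet{CLS25}. The proof uses one operation. To \emph{fold} a vector $(u,v)$, whose halves $u$ and $v$ have the same dimension, is to replace it by either $u+v$ or $u-v$. For example, a minus fold followed by a plus fold gives
\[
(z_1,z_2,z_3,z_4)\ \longrightarrow\ (z_1-z_3,\ z_2-z_4)\ \longrightarrow\ z_1+z_2-z_3-z_4 .
\]

\begin{proof}
Let $N=2^r$ be the power of two with $2N\le n<4N$. The universe $U$ consists of $N$ disjoint blocks $B_1,\dots,B_N$ with $\lfloor k/2\rfloor$ elements each.

Folding a vector $z\in\mathbb R^N$ a total of $r$ times leaves a number $\pm z_1\pm\dots\pm z_N$, where the signs depend only on the $r$ choices made. For each of the $2^r=N$ sequences of choices, let $P$ be the union of the blocks $B_j$ for which $z_j$ gets a plus sign, and let $Q=U\setminus P$. Call $(P,Q)$ a \emph{split}. The set system consists of the $2N$ sides of the splits and any $n-2N$ further sets.

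\begin{lemma}\label{lem:fold}
For every set $T$, some split $(P,Q)$ satisfies $|e_T(P)-e_T(Q)|\ge\sqrt N/3$.
\end{lemma}

\begin{proof}
Let $z_j=e_T(B_j)$. This is an integer minus $\lfloor k/2\rfloor/k\in[\frac13,\frac12]$, so $|z_j|\ge\frac13$ and $\|z\|\ge\sqrt N/3$. Since
\[
\|u\pm v\|^2=\|u\|^2+\|v\|^2\pm2\langle u,v\rangle,
\]
one of the two folds of any vector $(u,v)$ is at least as long as $(u,v)$. Starting from $z$, make such a fold $r$ times. The resulting number has absolute value at least $\sqrt N/3$, and it equals $e_T(P)-e_T(Q)$ for the split given by these choices.
\end{proof}

Given a coloring, apply the lemma to any color class $T$. One of $|e_T(P)|$ and $|e_T(Q)|$ is at least $\sqrt N/6>\sqrt n/12$.
\end{proof}

As observed by \citet{MS22}, a discrepancy lower bound carries over to consensus division.

\begin{theorem}\label{thm:cd}
For all integers $n,k\ge2$, we have $\cd(n,k)>\sqrt n/12$.
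\end{theorem}

\begin{proof}
Let the $n$ agents want the $n$ sets of Theorem~\ref{thm:disc}, one each. In a $\cd d$ allocation, for each of these sets $S$, the numbers $|A_h\cap S|$ are within $d$ of each other, and hence within $d$ of their average $|S|/k$. The allocation is thus a coloring of discrepancy at most $d$.
\end{proof}

\section{Lower bounds for envy-freeness and proportionality}\label{sec:ef-prop}
The next two statements imply the three remaining theorems of \citet{CLS25}. Indeed, the hypotheses of those theorems all give $n\ge4k$, and $\min_h n_h\le n/k$ always holds.

\begin{theorem}\label{thm:ef}
If $n\ge k+2$, then $\ef(n_1,\dots,n_k)>\sqrt{n-k}/48$.
\end{theorem}

\begin{theorem}\label{thm:prop}
If $n\ge4k$, then $\prop(n_1,\dots,n_k)>\sqrt{n/k}/26$.
\end{theorem}

The first proof follows the reduction of \citet{D26}. The second uses disjoint copies of the hard instance, an idea of \citet{SSCK26}. In both, fairness makes the two sides of every split have similar errors, and we then apply Lemma~\ref{lem:fold}, which holds for every power of two $N$.

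\subsection{Proof of Theorem~\ref{thm:ef}}
Let $N$ be the power of two with $2N\le n-k<4N$, and take the corresponding universe $U$ as the set of items. As $\sum_h\lfloor n_h/2\rfloor\ge(n-k)/2\ge N$, we can form $N$ disjoint couples of agents, each inside one group. Assign one split $(P,Q)$ to each couple, with one partner wanting $P$ and the other wanting $Q$. All other agents want $U$.

Consider an $\ef d$ allocation. Every group contains an agent who wants $U$ or a couple. The envy condition of that agent, or the sum of the conditions of the two partners, gives $|A_h|\ge|A_\ell|-2d$ for all $h,\ell\in[k]$.

Fix a split $(P,Q)$, let $g$ be the group of its couple, and put $\delta_h=|A_h\cap P|-|A_h\cap Q|$. For every $h$, the two numbers
\[
|A_g\cap P|-|A_h\cap P|+d\qquad\text{and}\qquad |A_g\cap Q|-|A_h\cap Q|+d
\]
are non-negative, and their sum is $|A_g|-|A_h|+2d\le4d$. Their difference is $\delta_g-\delta_h$, so $|\delta_g-\delta_h|\le4d$. All the $\delta_h$ are therefore within $8d$ of each other, and
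\[
|e_{A_1}(P)-e_{A_1}(Q)|=\Big|\delta_1-\frac1k\sum_{h}\delta_h\Big|\le8d.
\]
This holds for every split, so Lemma~\ref{lem:fold} gives $d\ge\sqrt N/24>\sqrt{n-k}/48$. \qed

\subsection{Proof of Theorem~\ref{thm:prop}}
Let $N$ be the power of two with $4kN\le n<8kN$. Pick a leader in each group. The other members of group $h$ can form $\lfloor (n_h-1)/(2N)\rfloor\ge n_h/(2N)-1$ disjoint teams of $2N$ agents. In total there are at least $n/(2N)-k\ge k$ teams. Keep $k$ of them, and let $h(t)$ be the group of team $t\in[k]$.

The item set $M$ consists of disjoint copies $U_1,\dots,U_k$ of $U$. The members of team $t$ want the $2N$ sides of the splits of $U_t$, one each. Let $M_h$ be the union of the copies $U_t$ with $h(t)=h$. The leader of group $h$ wants $M\setminus M_h$, and all remaining agents want the empty set.

In a $\prop d$ allocation, $e_{A_h}(S)\ge-d$ whenever an agent of group $h$ wants $S$. Since $\sum_h e_{A_h}(M)=0$, the conditions of the leaders give
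\[
\sum_{t}e_{A_{h(t)}}(U_t)=\sum_h e_{A_h}(M_h)=-\sum_h e_{A_h}(M\setminus M_h)\le kd .
\]
Hence, for some team $t$, the bundle $T=A_{h(t)}$ satisfies $e_T(U_t)\le d$. For every split $(P,Q)$ of $U_t$, the numbers $e_T(P)+d$ and $e_T(Q)+d$ are non-negative and have sum at most $3d$. So $|e_T(P)-e_T(Q)|\le3d$, and Lemma~\ref{lem:fold} gives $d\ge\sqrt N/9>\sqrt{n/(8k)}/9>\sqrt{n/k}/26$. \qed

\section{Conclusion}\label{sec:open}
The optimal lower bound for multi-color discrepancy comes down to two facts. Every color errs by at least $1/3$ on a block of $\lfloor k/2\rfloor$ elements, and a vector can be folded in half without getting shorter. The number of colors matters only in the first fact, which explains why it is absent from the bound. We have not optimized the constants. It would be interesting to determine how the best constant in front of $\sqrt n$ depends on $k$.

\end{document}
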